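\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Aa}{{\mathbb A}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\PV}{{\mathcal V}}
\newcommand{\PS}{{\mathcal X}}
\newcommand{\SVA}{\tilde{\mathcal S}}
\newcommand{\PVA}{\tilde{\mathcal V}}
\newcommand{\PSA}{\tilde{\mathcal X}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Coup}{\operatorname{Cpl}}
\newcommand{\defterm}[1]{\emph{#1}}
\newcommand{\fld}{\mathbf{k}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\sgn}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\TP}{\tau}

\begin{document}

\title{Equations of graph varieties: a short proof}
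\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Represent the vertices of a graph $G$ by points in the plane, and each edge by
a line through the points of its two endpoints. The limits of representations
with distinct points form the \emph{picture variety} of $G$, and their slopes
form the \emph{slope variety}. Martin proved that both varieties are defined
set-theoretically by the \emph{tree polynomials} of the rigidity circuits of
$G$. We give a short proof, valid in every characteristic, in two steps:
\begin{enumerate}
\item If every subgraph on two or more vertices can be drawn with the given
slopes without shrinking to a point, then an explicit curve exhibits the given
picture as a limit.
\item By a rank count, it is enough to test the rigidity circuits.
\end{enumerate}
The irreducibility of the circuit polynomials and the description of the
algebraic matroid of the slopes are obtained as consequences.
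\end{abstract}

\maketitle

\section{Introduction} \label{intro-section}

This paper concerns the graph varieties introduced by Martin \cite{Mar03}. A
picture of a graph $G$ is an arrangement of points and lines in the plane having
the incidences prescribed by $G$. When several points coincide, the lines
joining them can turn freely, and the picture may fail to be a limit of pictures
with distinct points. Martin's main theorem \cite[Theorem~5.6]{Mar03} says
exactly when it is such a limit: for each rigidity circuit $C$ of $G$, a certain
determinant $\TP(C)$ in the slopes of the lines must vanish. The same equations
describe the vectors of slopes that occur in limits. A companion result
\cite[Theorem~5.4]{Mar03} expands $\TP(C)$ as a sum over pairs of complementary
spanning trees and shows that it is irreducible. We prove both results in full,
as Theorems~\ref{equations-thm} and~\ref{tree-thm}.

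The main step is in Section~\ref{picture-section}. Given a picture with points
$p$, we write down a curve
\[
p_t = p + t q_1 + \dots + t^{n-1} q_{n-1}
\]
that separates all $n$ points and has the required limiting slopes
(Lemma~\ref{curve-lemma}). Each $q_i$ is found by solving linear equations. In
Section~\ref{rigidity-section}, we show that only a rigidity circuit can prevent
these equations from having a suitable solution (Lemma~\ref{circuit-lemma}). The
two lemmas give the main theorem in Section~\ref{main-section}, and the
irreducibility of $\TP(C)$ is then read off from it. In
Section~\ref{further-section}, we recover several other results of \cite{Mar03}
as corollaries.

Let us compare this with the original argument. Martin uses induction on the
number of vertices, with three cases according to which points coincide. One
case uses a local product decomposition of the space of pictures and the
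irreducibility of a product of smaller picture varieties. Another uses
divisibility among tree polynomials, which rests on computations in the cycle
space and on independence of the choice of a spanning tree. His proof that
$\TP(C)$ is irreducible requires a prior determination of the algebraic matroid
of the slopes, by a dimension count over a stratification, together with the
quoted theorem that a circuit splits into two spanning trees. Our proof of the
main theorem needs none of these ingredients. The last two follow from it.

Several ideas below come from earlier work. Martin's third case already moves a
totally collapsed picture along a line by means of a null vector; our curve does
this on all scales at once. Describing a collision by nested configurations on
smaller and smaller scales is the idea behind the ``screens'' of Fulton and
MacPherson \cite{FM94}. Enkosky and Martin \cite[\S2]{EM} use curves that
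separate one vertex from a cluster. Our linear system is the one used for
parallel redrawings and direction networks; see Whiteley \cite{Whi96} and
Streinu and Theran \cite{ST}. The Laplace expansion of such a system into
spanning trees goes back to White and Whiteley \cite{WW87}. The meaning
\eqref{meaning} of the equation $\TP=0$ is implicit in \cite{Mar03} and is
stated by Grinspan \cite[\S4.1]{Gri}.

For the slope variety, stronger statements about ideals are known, and we do not
reprove them. Martin \cite{Mar06} treated complete graphs. Over $\mathbb C$,
Berget and Fink \cite[Theorem~B]{BF} found a universal Gr\"obner basis of
circuit determinants for the Schubert variety of a pair of linear spaces. When
both spaces are the cut space of $G$, this variety is a compactification of the
slope variety. Huang and Larson \cite{HL} give a short route to such bases by
multidegrees and Gr\"obner degeneration, taking the algebraic matroid as an
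input.

\section{Definitions} \label{definition-section}

Let $\fld$ be an algebraically closed field of any characteristic. Graphs are
finite and simple, with nonempty vertex set, and need not be connected.
Throughout, $G=(V,E)$ is a graph with $n$ vertices. For $F \subset E$, we write
$V(F)$ for the set of endpoints of edges in $F$, and identify a nonempty $F$
with the subgraph $(V(F),F)$. The following notions are those of \cite{Mar03}.

A \defterm{picture} of $G$ assigns a point of $\Pp^2$ to each vertex, and to
each edge a line containing the points of both its endpoints. It is
\defterm{generic} if its $n$ points are distinct. The pictures form the
\defterm{picture space} $\PS(G)$, and the Zariski closure of the generic ones is
the \defterm{picture variety} $\PV(G)$.

A picture is \defterm{affine} if its points lie in $\fld^2$ and none of its
lines is vertical. Thus an affine picture is a pair $(p,\mm)$, consisting of a
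map $p : V \to \fld^2$, $v \mapsto (x_v,y_v)$, and a vector of slopes
$\mm=(m_e) \in \fld^E$, such that
\begin{equation} \label{edge}
y_v - y_w = m_e (x_v - x_w)
\end{equation}
for every edge $e=vw$. The affine pictures form an open subset $\PSA(G)$ of
$\PS(G)$. The \defterm{affine picture variety} $\PVA(G)=\PV(G) \cap \PSA(G)$ is
therefore the closure in $\PSA(G)$ of the generic affine pictures. Its image
under $(p,\mm) \mapsto \mm$ is the \defterm{affine slope variety} $\SVA(G)$.

In a generic affine picture, \eqref{edge} forces $x_v \neq x_w$ and
$m_e=(y_v-y_w)/(x_v-x_w)$ for each edge $e=vw$. So these pictures are
parametrized by a nonempty open subset of $\fld^{2n}$. It follows that $\PVA(G)$
is irreducible of dimension $2n$, and that $\SVA(G)$ is irreducible.

\section{Limits of Generic Pictures} \label{picture-section}

\begin{defn}
Fix $\mm \in \fld^E$. A \defterm{drawing} of a subgraph $(W,F)$ of $G$ is a map
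$W \to \fld^2$ that satisfies \eqref{edge} for every $e \in F$. We call $\mm$
\defterm{admissible} if every subgraph with at least two vertices has a
nonconstant drawing.
\end{defn}

The drawings of $(W,F)$ are the solutions of $|F|$ homogeneous linear equations
in $2|W|$ unknowns, and the constant maps form a two-dimensional space of
solutions. Hence the equations have rank at most $2|W|-2$, with equality if and
only if every drawing is constant.

\begin{lemma} \label{curve-lemma}
An affine picture $(p,\mm)$ lies in $\PVA(G)$ if and only if $\mm$ is
admissible.
\end{lemma}

\begin{proof}
Admissibility is a closed condition, being given by upper bounds on ranks. It
holds for generic pictures, as one sees by restricting $p$ to each subgraph. So
it holds on $\PVA(G)$.

Conversely, let $\mm$ be admissible. We define maps
$q_0,\dots,q_{n-1} : V \to \fld^2$, starting with $q_0=p$. For $i \geq 1$,
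partition $V$ into the fibers of the map $(q_0,\dots,q_{i-1})$. On each fiber
with at least two vertices, let $q_i$ be a nonconstant drawing of the induced
subgraph. On singleton fibers, let $q_i=0$. The number of fibers grows at each
step until it reaches $n$, so $(q_0,\dots,q_{n-1})$ is injective. Put
\[
p_t = q_0 + t q_1 + \dots + t^{n-1} q_{n-1}.
\]

Given distinct vertices $v,w$, let $i$ be the first index for which
$(a,b)=q_i(v)-q_i(w)$ is nonzero. Then
\[
p_t(v)-p_t(w) = t^i \big( a + t f(t),\; b + t g(t) \big)
\]
for some polynomials $f,g$. In particular, $p_t(v) \neq p_t(w)$ for all but
finitely many $t$. If $e=vw$ is an edge, then $b=m_e a$. For $i=0$, this holds
because $(p,\mm)$ is a picture. For $i>0$, it holds because $v$ and $w$ lie in
one fiber of $(q_0,\dots,q_{i-1})$, on which $q_i$ is a drawing. Hence
$a \neq 0$, and the slope
\[
m_e(t) = \frac{b + t g(t)}{a + t f(t)}
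\]
is regular at $t=0$, with value $m_e$.

Thus $t \mapsto (p_t,\mm(t))$ is a morphism from an open neighborhood of $0$ in
$\Aa^1$ to $\PSA(G)$. All but finitely many $t$ give generic pictures, so the
whole image lies in $\PVA(G)$. The image of $0$ is $(p,\mm)$.
\end{proof}

\begin{example}
Let $G$ be the triangle, with all three points at the origin and with
$m_{12}=1$, $m_{13}=m_{23}=0$. Every drawing of $G$ puts vertices $1$ and $2$ at
the same point, so two steps are needed. First $q_1$ moves vertex $3$ by
$(1,0)$, and then $q_2$ moves vertex $2$ by $(1,1)$. The points of $p_t$ are
$(0,0)$, $(t^2,t^2)$ and $(t,0)$, and the three slopes are $1$, $0$ and
$t/(t-1)$.
\end{example}

\section{Rigidity Circuits} \label{rigidity-section}

\begin{defn} \label{circuit-defn}
A \defterm{rigidity circuit} is an inclusion-minimal nonempty edge set $C$ with
$|C| \geq 2|V(C)|-2$. A graph containing no rigidity circuit is
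\defterm{rigidity-independent}.
\end{defn}

A circuit has at least two edges, and deleting one of them shows, by minimality,
that $|C|=2|V(C)|-2$. So this is the description of circuits by edge counts used
in \cite[\S4]{Mar03}. Its equivalence with the definition by edge lengths is the
theorem of Pollaczek-Geiringer and Laman \cite{PG27,Lam70}, which we recover in
Remark~\ref{laman-remark}.

\begin{lemma} \label{circuit-lemma}
A vector $\mm \in \fld^E$ is admissible if and only if every rigidity circuit of
$G$ has a nonconstant drawing.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that a subgraph on a vertex set $W$, with
$|W| \geq 2$, has only constant drawings. Then some $2|W|-2$ of its edges have
linearly independent equations. This set of edges satisfies the inequality in
Definition~\ref{circuit-defn}, so it contains a rigidity circuit $C$. The
$2|V(C)|-2$ equations of $C$ are again independent. Hence $C$ has only constant
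drawings.
\end{proof}

\section{The Equations of $\PVA(G)$ and $\SVA(G)$} \label{main-section}

Orient the edges of $G$ and choose a root vertex. Let $B$ be the signed
incidence matrix, with a row for each edge and a column for each vertex other
than the root. Let $D$ be the diagonal matrix with entries $m_e$, $e \in E$. The
drawings of $G$ that put the root at the origin are the solutions of $By=DBx$.

\begin{defn}
If $n \geq 2$ and $|E|=2n-2$, the \defterm{tree polynomial} of $G$ is
\[
\TP(G) = \det \big[\, DB \mid B \,\big].
\]
\end{defn}

A change of root multiplies $B$ on the right by an integer matrix of determinant
$\pm1$, so our choices affect only the sign of $\TP(G)$. One step of elimination
turns this determinant into Martin's (Remark~\ref{same-remark}). Since any
drawing can be translated to put the root at the origin,
\begin{equation} \label{meaning}
\TP(G) \text{ vanishes at } \mm
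\iff G \text{ has a nonconstant drawing with slopes } \mm .
\end{equation}

\begin{theorem}[{Martin \cite[Theorem 5.6]{Mar03}}] \label{equations-thm}
Let $G$ be any graph, and let $I_G \subset \fld[m_e \mid e \in E]$ be the ideal
generated by the polynomials $\TP(C)$, for $C$ a rigidity circuit of $G$. Then:
\begin{enumerate}
\item The zero set of $I_G$ in $\PSA(G)$ is $\PVA(G)$.
\item The zero set of $I_G$ in $\fld^E$ is $\SVA(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{meaning} and Lemma~\ref{circuit-lemma}, the zeros of $I_G$ in $\fld^E$
are the admissible vectors. So (1) is Lemma~\ref{curve-lemma}. Since $(0,\mm)$
is an affine picture for every $\mm \in \fld^E$, (2) follows from (1) by
projection.
\end{proof}

We now turn to the structure of the tree polynomial. Write $\Coup(G)$ for the
set of spanning trees $T$ of $G$ such that $E \sm T$ is also a spanning tree. A
graph with at least one edge is a \defterm{rigidity pseudocircuit} if it has
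such a tree. Put $m_T=\prod_{e \in T} m_e$.

\begin{theorem}[{Martin \cite[Theorem 5.4]{Mar03}}] \label{tree-thm}
Suppose that $n \geq 2$ and $|E|=2n-2$. Then:
\begin{enumerate}
\item There are signs $\sgn(T)=\pm1$, with $\sgn(E \sm T)=(-1)^{n-1}\sgn(T)$,
such that
\[
\TP(G) = \sum_{T \in \Coup(G)} \sgn(T)\, m_T .
\]
In particular, $\TP(G) \neq 0$ exactly when $G$ is a rigidity pseudocircuit.
\item $\TP(G)$ vanishes on $\PVA(G)$ and on $\SVA(G)$.
\item $\TP(G')$ divides $\TP(G)$ for every subgraph $G'$ with $n' \geq 2$
vertices and $2n'-2$ edges, hence for every rigidity pseudocircuit $G'$ in $G$.
\item $\TP(G)$ is irreducible exactly when $G$ is a rigidity circuit.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $B_T$ consist of the rows of $B$ indexed by $T$. Laplace expansion along
the first $n-1$ columns gives
\[
\TP(G) = \sum_{|T|=n-1} s(T) \, \det B_T \, \det B_{E \sm T} \; m_T ,
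\]
where $s(T)$ is the sign of the shuffle that lists $T$ before $E \sm T$.
Exchanging the two lists multiplies this sign by $(-1)^{(n-1)^2}=(-1)^{n-1}$. If
$T$ contains a cycle, then the rows of $B_T$ are dependent. Otherwise $T$ is a
spanning tree. In that case, order the non-root vertices by distance from the
root in $T$, and match each with the edge to its parent. This makes $B_T$
triangular with diagonal entries $\pm1$, so $\det B_T=\pm1$.

(2) This follows from Lemma~\ref{curve-lemma} and \eqref{meaning}.

(3) Take the root in $G'$. Then $[\,DB \mid B\,]$ is block triangular after
reordering rows and columns, with the matrix for $G'$ as a diagonal block.

(4) The set $E$ contains a rigidity circuit $C$. If $C \neq E$, then
$2 \leq |V(C)| < n$. By (1) and (3), $\TP(G)$ is then either zero, or of degree
$n-1$ with a factor of degree $|V(C)|-1$. So it is not irreducible.

Now let $G$ be a rigidity circuit. By Theorem~\ref{equations-thm}, the zero set
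of $\TP(G)$ is the irreducible set $\SVA(G)$. This set is not all of $\fld^E$.
Indeed, translating and scaling a general picture so that $x_u=y_u=0$ and
$x_v=1$, for two fixed vertices $u,v$, expresses the $2n-2$ slopes as rational
functions of $2n-3$ parameters, so they are algebraically dependent. Hence
$\TP(G) \neq 0$, and by the Nullstellensatz it is a scalar times a power of an
irreducible polynomial. The exponent is $1$, because $\TP(G)$ has degree at most
one in each variable.
\end{proof}

\begin{remark} \label{same-remark}
Let $T$ be a spanning tree and $S=E \sm T$. The matrix $C_T=B_S B_T^{-1}$
expresses each edge of $S$ as a signed sum along a path in $T$. Martin
\cite[Definition 5.3]{Mar03} defines the tree polynomial, up to sign, as the
determinant of $M_T = D_S C_T - C_T D_T$, where $D_S$ and $D_T$ are the diagonal
blocks of $D$. Multiply both halves of $[\,DB \mid B\,]$ on the right by
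$B_T^{-1}$, and then subtract $C_T$ times the rows of $T$ from the rows of $S$.
This gives in turn
\[
\begin{bmatrix} D_T & I \\ D_S C_T & C_T \end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix} D_T & I \\ M_T & 0 \end{bmatrix}.
\]
Since $\det B_T=\pm1$, we have $\TP(G)=\pm\det M_T$.
\end{remark}

\section{Further Consequences for $\PS(G)$ and $\PV(G)$} \label{further-section}

In this section, we deduce Theorems 4.5, 6.3 and 6.8 of \cite{Mar03}. Every
picture becomes affine after a projective change of coordinates, and such
changes preserve $\PV(G)$. We may therefore argue with affine pictures.

\begin{corollary} \label{matroid-cor}
The following conditions on $G$ are equivalent:
\begin{enumerate}
\item[(i)] $G$ is rigidity-independent;
\item[(ii)] $\PV(G)=\PS(G)$;
\item[(iii)] $\SVA(G)=\fld^E$;
\item[(iv)] the functions $(y_v-y_w)/(x_v-x_w)$, $vw \in E$, are algebraically
independent over $\fld$.
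\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds, then $I_G=0$, and Theorem~\ref{equations-thm} gives (ii). The
pictures $(0,\mm)$ show that (ii) implies (iii). A polynomial relation among the
functions in (iv) vanishes on $\SVA(G)$, so (iii) implies (iv). Finally, a
rigidity circuit $C$ gives the nonzero relation $\TP(C)$ by
Theorem~\ref{tree-thm}, so (iv) implies (i).
\end{proof}

\begin{remark} \label{laman-remark}
For an edge $e=vw$, the differentials of the squared length
$(x_v-x_w)^2+(y_v-y_w)^2$ and of the slope $m_e$ are nonzero multiples of
\[
(dx_v-dx_w)+m_e(dy_v-dy_w)
\qquad\text{and}\qquad
(dy_v-dy_w)-m_e(dx_v-dx_w),
\]
respectively, in characteristic zero. The classical quarter turn
$dx_v \mapsto dy_v$, $dy_v \mapsto -dx_v$ (see \cite[\S4.1]{Whi96}) carries the
first form to the second. By the Jacobian criterion, the squared lengths of the
edges are algebraically independent over $\Qq$ if and only if the slopes are. By
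Corollary~\ref{matroid-cor} with $\fld=\overline{\Qq}$, this happens if and only
if $G$ contains no circuit in the sense of Definition~\ref{circuit-defn}.
\end{remark}

For a partition $\A$ of $V$, the \defterm{cellule} $\PS_\A(G)$ consists of the
pictures in which two vertices have the same point exactly when they lie in the
same block of $\A$.

\begin{corollary}
The cellule $\PS_\A(G)$ lies in $\PV(G)$ if and only if no rigidity circuit of
$G$ has all its vertices in one block of $\A$.
\end{corollary}

\begin{proof}
If a circuit $C$ meets two blocks, then every affine picture in the cellule
restricts to a nonconstant drawing of $C$, so $\TP(C)$ vanishes there. If $C$
lies in one block, then its slopes can be chosen freely within the cellule, and
some choice makes $\TP(C)$ nonzero. Now apply Theorem~\ref{equations-thm}.
\end{proof}

\begin{corollary}
The picture variety of a rigidity-independent graph is a local complete
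intersection, and hence is Cohen-Macaulay.
\end{corollary}

\begin{proof}
Let $Z$ be the subscheme of $\Aa^{2n+|E|}$ defined by the $|E|$ equations
\eqref{edge}. By Corollary~\ref{matroid-cor}, its underlying set is $\PVA(G)$,
which is irreducible of dimension $2n$. So $Z$ is a complete intersection, and
has no embedded components. It is smooth on the dense open set where
$x_v \neq x_w$ for all edges $vw$, since there the equations can be solved for
the $m_e$. Hence $Z$ is reduced, and equals $\PVA(G)$ as a scheme.
\end{proof}

\end{document}
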